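\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}

\begin{document}
\title{Exact wetting threshold in three-component Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wetting of the interface between two Bose-Einstein condensates by a third
component is investigated analytically in Gross-Pitaevskii theory, for
mixtures that are symmetric in components 1 and 2.
Let $k=2(g_{13}-1)\xi_3^2/\xi_1^2$, where $g_{jj'}$ are the normalized
interaction coefficients and $\xi_j$ are the healing lengths.
We prove that complete wetting occurs at some finite $g_{12}$ if and only if
$k<1$, and that it requires $g_{12}\geq g_{13}^2/(1-k)$.
This bound is the exact phase boundary for all sufficiently small $k$, for
all $k$ sufficiently close to 1, and for every $g_{13}$ when $\xi_3=0$.
In these regimes the wetting transition is of infinite order.
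\end{abstract}

\maketitle

\section{Introduction}

A drop of oil placed on water either remains a lens or spreads over the
surface.
In the second case the oil is said to wet the surface completely, and the
tension of the coated surface is the sum of the water-oil and oil-air
tensions.
Here we ask when one Bose-Einstein condensate (BEC) spreads in this way
between two others.

The tension of a two-component interface is well
understood~\cite{Ao,Barankov,Schae}, and wetting transitions were predicted
for two components at a wall~\cite{IVS}.
Jimbo and Saito~\cite{JS} showed numerically and variationally that a third
component can act as a surfactant.
Their criterion was
$\Delta\sigma\equiv\sigma_{13}+\sigma_{23}-\sigma_{12}<0$, where
$\sigma_{jj'}$ are the two-component tensions.
Indekeu, Thu, and Berx~\cite{ITB} pointed out that $\Delta\sigma=0$ locates
the wetting transition only if no thin film forms first.
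They obtained phase diagrams numerically and in the double-parabola
approximation (see also Ref.~\cite{Thu}).
Berx, Thu, and Indekeu~\cite{BTI} derived exact nucleation thresholds for
$g_{12}=3/2$, 3, and $\infty$, located the wetting boundary for
$g_{12}=\infty$, and found one exact, degenerate wetting point at
$g_{12}=3$.
However, their line of continuous wetting transitions is numerical, and its
exact position was left open even for a vanishing healing length of
component 3.

The following picture suggests where this line lies.
Inside a thick layer of component 3, the densities of components 1 and 2
decay exponentially from opposite sides.
If the decay rates are equal, the product of the two densities is uniform
across the layer.
The two tails repel each other directly.
Each tail also depletes component 3, and the depletion attracts the other
tail.
Both effects accumulate over the whole layer, so their balance should not
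depend on the detailed shapes of the two interfaces.

We will prove that this balance gives a necessary condition for wetting, and
that it decides whether wetting is possible at any finite $g_{12}$.
In three regimes we also prove that it is sufficient, by bounding the energy
of every profile from below, and we determine the order of the transition.

Section~\ref{s:static} states the results and derives upper and lower bounds
on the tension.
Section~\ref{s:wet} shows that the bounds meet and studies the transition.
Section~\ref{s:conc} gives the conclusions.

\section{Static properties}
\label{s:static}

\subsection{Interfacial tension}

We study a flat interface at zero temperature, with all three bulk phases at
the same pressure $P$.
The healing lengths are $\xi_j=\hbar/(2m_j\mu_j)^{1/2}$, where $m_j$ and
$\mu_j$ are the masses and chemical potentials.
Each wave function is normalized by its bulk value, length by $\xi_1$, and
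tension by $2P\xi_1$.
The coefficients $g_{jj'}$ are normalized by $(g_{jj}g_{j'j'})^{1/2}$ and
exceed unity for $j\neq j'$.
We assume $\xi_1=\xi_2$ and $g_{13}=g_{23}$, and write
\begin{equation}
G=g_{12},\quad K=g_{13},\quad \kappa=a^2=K-1,\quad
\lambda=\xi_3^2/\xi_1^2,\quad k=2\lambda\kappa ,
\end{equation}
with $a>0$.
The system of Ref.~\cite{JS} has $\lambda=1$.
We take $\lambda>0$ except where $\lambda=0$ is specified.

The wave functions can be taken nonnegative.
With $x=\psi_1^2$, $y=\psi_2^2$, $\eta=1-\psi_3^2$, and $s=x+y$, the excess
grand potential per unit area is
\begin{align}
\Omega&=\int dz\,\bigl(\psi_1'^2+\psi_2'^2+\lambda\psi_3'^2+V\bigr),\\
V&=\tfrac12(\eta-s)^2+\kappa s(1-\eta)+(G-1)xy\nonumber\\
&=\tfrac12\eta^2-Ks\eta+\kappa s+\tfrac12(x^2+y^2)+Gxy .
\end{align}
The tension $\sigma$ is the infimum of $\Omega$ over profiles that connect
phase 1, $(x,y,\eta)=(1,0,1)$, to phase 2, $(0,1,1)$.

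It suffices to consider profiles in
\begin{equation}
\mathcal T=\{x\geq0,\ y\geq0,\ s\leq\eta\leq1\}.
\end{equation}
Indeed, project $\psi$ onto the convex set $\sum_j\psi_j^2\leq1$ in the norm
that defines the kinetic term.
This does not increase the kinetic term.
Where it acts, it makes $\eta=s$ and increases no $\psi_j$, so it lowers $V$.

We will see that $\sigma\leq2\sigma_{13}$.
Complete wetting means $\sigma=2\sigma_{13}$.
Since $\sigma$ is nondecreasing and concave in $G$, complete wetting holds
for $G\geq G_w$, with a threshold $G_w$ that may be infinite.
For $k<1$ we define
\begin{equation}\label{Gc}
c=\frac{K}{1-k},\qquad G_c=Kc=\frac{K^2}{1-2\lambda(K-1)} .
\end{equation}
Our results are as follows.
\begin{itemize}
\item[(i)] $G_w$ is finite if and only if $k<1$, and then $G_w\geq G_c$.
\item[(ii)] $G_w=G_c$ for $\lambda=0$ and every $K>1$.
For each $\lambda>0$ there are numbers $0<k_-\leq k_+<1$ such that
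$G_w=G_c$ whenever $0<k<k_-$ or $k_+<k<1$.
\item[(iii)] For each $(\lambda,K)$ in (ii) there is a constant $C$ such
that, for small $\varepsilon=G_c-G>0$,
\begin{equation}\label{ess}
e^{-C/\varepsilon}\leq2\sigma_{13}-\sigma\leq e^{-1/(C\varepsilon)} .
\end{equation}
\end{itemize}
Throughout, $C$ denotes a positive constant whose value may change from line
to line.

\subsection{Two-component interface}

We use the following known result.
The two-component energy has a minimizer connecting phase 1 at $z=-\infty$
to phase 3 at $z=\infty$, whose components are positive, monotone, and
converge exponentially.
This is Theorem 2.1 and the monotonicity result in Sec.~3 of
Ref.~\cite{ABCP}, applied to $(\psi_1,\sqrt\lambda\psi_3)$.

For this profile, set $p=-\psi_1'/\psi_1$ and $B=\lambda\psi_3'/\psi_3\geq0$.
The Gross-Pitaevskii (GP) equations and their first integral read
\begin{gather}
x'=-2px,\qquad \eta'=-2(1-\eta)B/\lambda,\nonumber\\
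p'=p^2-\kappa-x+K\eta,\qquad B'=Kx-\eta-B^2/\lambda,\label{GP}\\
xp^2+(1-\eta)B^2/\lambda=V(x,0,\eta).\nonumber
\end{gather}
We regard $p$, $B$, and $\eta=\bar\eta(x)$ as functions of $x$, and denote
$d/dx$ by a dot.
Define
\begin{equation}
t=\frac{\bar\eta}{x}\geq1,\qquad M=1-2x\dot B^2,\qquad
\gamma=\sqrt{2/\lambda}=\frac{2a}{\sqrt k}.
\end{equation}
The following properties are proved in Appendix~\ref{a:tail}.

For every $k$, we have $0\leq a-p\leq K\bar\eta/a$, and $xe^{2az}$ has a
positive finite limit as $z\to\infty$.
For $k\geq1$, $t\to\infty$ as $x\to0$.
For $k<1$ and $0<x<1$,
\begin{gather}
0\leq M\leq1,\label{M}\\
\gamma B/x=t-j_0+O(x^{3/4}),\qquad 2a\dot B=t-K+O(x^{3/4}),\label{Btail}
\end{gather}
where $j_0=K/(1+\sqrt k)$.
The error terms are uniform as $k\to1$ at fixed $\lambda$.
Finally, with $\alpha=k^{-1/2}-1$,
\begin{align}
t&=c+O(x^\delta)&&\text{for fixed $k<1$ and some $0<\delta\leq1$},
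\label{tfix}\\
c-t&=x^\alpha[c+O(1)]&&\text{uniformly as $k\to1$}.\label{tone}
\end{align}

\subsection{Variational analysis}
\label{s:var}

We place a 1-3 interface near $z=0$ and its mirror image near $z=L$.
Denote their profiles by $(x,\chi_1)$ and $(y,\chi_2)$, where
$\chi_i^2=1-\eta_i$ is the density of component 3 and $y(z)=x(L-z)$.
Our trial state is $(\sqrt x,\sqrt y,\chi_1\chi_2)$.
Its energy density exceeds the sum of those of the two interfaces by
\begin{align}
&\lambda\bigl(\tfrac12\eta_1'\eta_2'-\eta_2\chi_1'^2-\eta_1\chi_2'^2\bigr)
+\eta_1\eta_2\bigl(1-\eta_1-\eta_2+\tfrac12\eta_1\eta_2\bigr)\nonumber\\
&\qquad-K(x\chi_1^2\eta_2+y\chi_2^2\eta_1)+Gxy .
\end{align}
We integrate the first term by parts and use the GP equation in the form
$-\lambda\eta_1''/2=\lambda\chi_1'^2+\chi_1^2(Kx-\eta_1)$.
This gives the exact expression
\begin{equation}\label{trial}
\Omega-2\sigma_{13}=\int dz\,\Bigl\{Gxy-\eta_1\bigl[\lambda\chi_2'^2
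+Ky\chi_2^2+\eta_2^2(1-\tfrac12\eta_1)\bigr]\Bigr\}.
\end{equation}
The limit $L\to\infty$ shows that $\sigma\leq2\sigma_{13}$.

For $0\leq z\leq L$, the product $xy$ lies between two positive multiples of
$e^{-2aL}$.
For fixed $z_0$, the regions $z<z_0$ and $z>L$ contribute at most
$Ce^{-2aL}$ to Eq.~(\ref{trial}).

Suppose that $k\geq1$.
The square bracket is at least $y/2$, because $\eta_2\geq y$.
Since $t\to\infty$, the integrand is at most $-Gxy$ beyond some $z_0$.
Thus $\Omega-2\sigma_{13}\leq e^{-2aL}(C-L/C)$, which is negative for large
$L$.
There is no complete wetting at any finite $G$.

Suppose next that $k<1$ and $\varepsilon=G_c-G>0$.
By Eqs.~(\ref{Btail}) and (\ref{tfix}), the integrand on $[0,L]$ is
$xy[G-Kc+O(x^\delta+y^\delta)]$.
Therefore
\begin{equation}\label{upper}
\Omega-2\sigma_{13}\leq e^{-2aL}(C-\varepsilon L/C).
\end{equation}
The choice $L=2C^2/\varepsilon$ proves $G_w\geq G_c$ and the first inequality
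in Eq.~(\ref{ess}), for all $k<1$.

\subsection{Lower bound}
\label{s:lower}

To bound $\Omega$ from below, we complete squares in the manner of
Bogomolny~\cite{Bog}.
Let $W(x,y,\eta)$ be continuous on $\mathcal T$ and $C^1$ in its interior,
and define
\begin{equation}
H[W]=xW_x^2+yW_y^2+(1-\eta)W_\eta^2/\lambda .
\end{equation}
Along any profile in the interior,
$\psi_1'^2+\psi_2'^2+\lambda\psi_3'^2+H\geq|dW/dz|$.
Hence, if $V-H\geq\gamma_0xys$ with $\gamma_0\geq0$, then
\begin{equation}\label{bog}
\Omega\geq W(1,0,1)-W(0,1,1)+\gamma_0\int dz\,xys .
\end{equation}
This also holds for profiles that touch the boundary of $\mathcal T$.
On a finite interval, mix the densities with a small fraction of those of a
fixed interior point, which does not increase the kinetic term.
Then let the fraction vanish and the interval grow.

We call $W$ a calibration if $H\leq V$ and
$W(1,0,1)-W(0,1,1)\geq2\sigma_{13}$.
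The existence of a calibration implies complete wetting.
We call it strict if, for some $\gamma_0>0$,
\begin{equation}\label{strict}
V-H\geq\gamma_0xy\rho,\qquad \rho=s+|W_x-a|+|W_y+a| .
\end{equation}

For $k<1$, we construct from the two-component interface the function
\begin{equation}\label{F}
F(x,\eta)=f(x)+B(x)\eta,\qquad \dot f=p-\dot B\bar\eta,\qquad f(0)=0 .
\end{equation}
It satisfies $F_x=p+\dot B(\eta-\bar\eta)$, $F(0,\eta)=0$, and
$F(1,1)=\int(p\,dx+B\,d\bar\eta)=\sigma_{13}$.
At fixed $x$, the quantity $V(x,0,\eta)-H[F]$ is quadratic in $\eta$.
At $\eta=\bar\eta$ it vanishes by the first integral, and its derivative
vanishes by the equation for $B'=-2px\dot B$.
Thus
\begin{equation}\label{square}
V(x,0,\eta)-H[F]=\tfrac12M(\eta-\bar\eta)^2 .
\end{equation}

From now on, subscripts 1 and 2 on $M$, $B$, $f$, $t$, and $\bar\eta$ indicate
evaluation at $x$ and $y$.
For $W=F(x,\eta)-F(y,\eta)$, Eq.~(\ref{square}) gives
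\begin{equation}\label{add}
V-H=\tfrac12M_1(\eta-\bar\eta_1)^2+\tfrac12M_2(\eta-\bar\eta_2)^2
-\tfrac12\eta^2+Gxy+\gamma^2(1-\eta)B_1B_2 .
\end{equation}
By symmetry we may assume $y\leq x$.
Since $t$ and $\dot B$ are bounded, Eq.~(\ref{M}) yields
\begin{equation}
V-H\geq\tfrac12M_1(\eta-\bar\eta_1)^2+Gxy-Cy\eta ,
\end{equation}
with $C$ independent of $G$.
Choose $x_0>0$ such that $M_1\geq1/2$ for $x\leq x_0$.
For $x\geq x_0$, the right-hand side is nonnegative if $G\geq C/x_0$.
For $x\leq x_0$, its minimum over $\eta$ is at least $(G-Ct_1-C^2)xy$.
Therefore $W$ is a calibration for large $G$.
This completes the proof of (i).

\section{Wetting transition}
\label{s:wet}

In the next three subsections we set $G=G_c$ and construct a strict
calibration.
This proves (ii).

\subsection{Vanishing healing length of component 3}

For $\lambda=0$ we have $G_c=K^2$, and the minimization over $\psi_3$ is
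pointwise, with $\eta=\min(Ks,1)$.
Denote the resulting potential by $U(x,y)$.
Radial truncation of $(\psi_1,\psi_2)$ allows us to assume $s\leq1$.
Integrating $U_{xy}$, we find for any $G$
\begin{equation}\label{TF}
U(x,y)-U(x,0)-U(0,y)=(G-K^2)xy
+K^2\int_0^x\!d\tilde x\int_0^y\!d\tilde y\;\theta(\tilde x+\tilde y-1/K),
\end{equation}
where $\theta$ is the step function.

The two-component interface has $p=[U(x,0)/x]^{1/2}=a+O(x)$ and
$\sigma_{13}=\int_0^1p\,dx$.
For two such interfaces a distance $L$ apart, the last term of
Eq.~(\ref{TF}) is at most $K^2xy$ and vanishes where $s\leq1/K$.
Equation~(\ref{upper}) and its consequences therefore remain valid.

Now let $G=K^2$.
Equation~(\ref{bog}) applies to functions $W(x,y)$, with
$H=xW_x^2+yW_y^2$.
Fix $x_1\in(1/K,1)$.
Choose a $C^1$ function $Y$ such that $xp\dot Y=aY$ on $[0,x_1]$ and $Y/x$
lies between two positive constants on $(0,1]$.
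We take
\begin{equation}
W=\int_y^xp(\tilde x)\,d\tilde x-\tau Y(x)Y(y)(x-y).
\end{equation}
For $\tau=0$, $U-H$ equals the last term of Eq.~(\ref{TF}).
It is nonnegative, and at least $xy/C$ for $s\geq x_1$.
A small $\tau>0$ changes it by $O(\tau xy)$ for $s\geq x_1$, and by
\begin{equation}
2\tau Y(x)Y(y)[xp(x)+yp(y)]+O(\tau^2xys)
\end{equation}
for $s\leq x_1$.
Since $\rho\leq Cs$, the calibration is strict.

In particular, for $g_{12}=3$ the transition lies at $K=\sqrt3\simeq1.732$.
This is the point left open in Ref.~\cite{BTI}, where the numerical estimate
was $K\simeq1.769$.
The exponentially small energy gain in Eq.~(\ref{ess}) is a likely reason for
the difference.

\subsection{Weak segregation}
\label{s:weak}

We fix $\lambda>0$ and take $a$ small.
With $\nu=s-\eta$, we seek a calibration
\begin{equation}\label{Wweak}
W=a[w(x,y)+\beta(x,y)\nu],
\end{equation}
where $w$ and $\beta$ are odd under $x\leftrightarrow y$.
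Write $\langle u,v\rangle=xu_xv_x+yu_yv_y$, $D=x\partial_x+y\partial_y$, and
$m(s)=1-s+\lambda s$.
Completing the square in $\nu$ gives
\begin{equation}\label{weak}
V-H=\tfrac12N(\nu-\nu_*)^2+\kappa S,
\end{equation}
where
\begin{gather}
N=1-2\kappa\langle\beta,\beta\rangle,\qquad \nu_*=-\kappa\Gamma/N,\qquad
\Gamma=s-2\langle w,\beta\rangle-2\beta D\beta-\beta^2/\lambda,\nonumber\\
S=s(1-s)+\frac{G_c-1}{\kappa}xy-\langle w,w\rangle
+\frac{\lambda(Dw)^2}{m(s)}
-\frac{m(s)}{\lambda}\Bigl(\beta+\frac{\lambda Dw}{m(s)}\Bigr)^2
-\frac{\kappa\Gamma^2}{2N}.\label{S}
\end{gather}
Here $(G_c-1)/\kappa=(2+2\lambda+\kappa)/(1-2\lambda\kappa)$.
We first choose approximate functions for which the leading term of $S$ is
positive, and then correct them so that they are exact on the axes.

For $\lambda\neq1$, take
\begin{equation}
w=\int_y^x\sqrt{m(\tilde x)}\,d\tilde x-\tau xy(x-y),\qquad
\beta=-\lambda Dw/m(s).
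\end{equation}
At $a=0$, substitution gives
\begin{equation}
S=S_0=xy\left\{\frac{\lambda\bigl[\sqrt{m(x)}-\sqrt{m(y)}\bigr]^2}{m(s)}
+\tau R(x,y)+O(\tau^2s)\right\},
\end{equation}
where $R$ is smooth and symmetric and equals $2s\sqrt{m(s/2)}$ on $x=y$.
Hence $R\geq s/C-C(x-y)^2$.
The first term in braces is at least $(x-y)^2/C$.
For a fixed small $\tau>0$, we thus have $S_0\geq xys/C$.

For $\lambda=1$, that first term vanishes and two more orders are needed.
Appendix~\ref{a:poly} gives explicit polynomials $w$ and $\beta$ for which
\begin{equation}\label{117}
S=S_0+O(\kappa^3),\qquad S_0=\tfrac{117}{16}\kappa^2xys .
\end{equation}

Appendix~\ref{a:slow} constructs an exact two-component interface whose
function (\ref{F}) has the form $F=a[w_e(x)+\beta_e(x)(x-\eta)]$, with $w_e$
and $\beta_e$ of any prescribed finite smoothness on $0\leq x\leq1$.
Equation~(\ref{square}) holds for it, since that identity uses only the GP
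equations, and its energy $F(1,1)$ is at least $\sigma_{13}$.
The differences $\delta w=w_e-w(\cdot,0)$ and
$\delta\beta=\beta_e-\beta(\cdot,0)$ vanish at $x=0$.
In the $C^4$ norm they are $O(a)$ for $\lambda\neq1$.
For $\lambda=1$ they are $O(\kappa^3)$ and $O(\kappa^2)$, respectively.

We now add $\delta w(x)-\delta w(y)$ to $w$ and
$\delta\beta(x)-\delta\beta(y)$ to $\beta$.
By Eq.~(\ref{S}), the $C^3$ norm of $S-S_0$ is then $O(a)$ for
$\lambda\neq1$.
For $\lambda=1$ it is $O(\kappa^3)$, because $\beta+Dw=O(\kappa)$.
By Eq.~(\ref{square}), $S$ now vanishes exactly on both axes.

It remains to examine the corner $x=y=0$.
The difference $W-F(x,\eta)+F(y,\eta)$ is odd and vanishes on both axes, so
it is of third order in $(x,y)$.
The terms of $V-H$ up to second order in $(x,y,\eta)$ can thus be read from
Eq.~(\ref{add}).
Linearizing Eq.~(\ref{GP}) gives $\bar\eta=cx+O(x^2)$ and
$B=\lambda acx+O(x^2)$, and these terms are
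\begin{equation}
\tfrac12(\eta-cs)^2+(G-c^2+kc^2)xy .
\end{equation}
The last coefficient vanishes exactly at $G=G_c$.
Hence $S_{xy}(0,0)=0$, as is also true of $S_0$.
Integrating $(S-S_0)_{xy}$ over $[0,x]\times[0,y]$, we obtain
\begin{equation}
|S-S_0|\leq C\,\|S-S_0\|_{C^3}\,xys .
\end{equation}
It follows that $S\geq S_0/2$ for small $a$.

Finally, $|\nu_*|\leq Cs$, so $\rho\leq C(s+|\nu-\nu_*|)$.
Since $xy|\nu-\nu_*|\leq(\nu-\nu_*)^2+xys$, Eq.~(\ref{weak}) shows that the
calibration is strict.

\subsection{Vicinity of $k=1$}

We fix $\lambda>0$ and let $k\to1$, so that $c$ and $G_c$ diverge.
Constants in this subsection are independent of $k$ unless stated otherwise.
Put $\ell_1=1+\ln(1/x)$, $\ell_2=1+\ln(1/y)$, and $\Lambda=\ln c$.
Since $\alpha c$ is bounded, Eqs.~(\ref{Btail}) and (\ref{tone}) give
\begin{equation}\label{logs}
t_1\leq\min(c,C\ell_1),\qquad B_1/x+|\dot B_1|\leq Ct_1,\qquad
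\dot f_1=a+O(x\ell_1^2),
\end{equation}
and likewise at $y$.

The term $B(y)\eta$ in $F(y,\eta)$ is too steep when $y$ is extremely small
and $x$ is not, so we cut it off there.
Let $\zeta(x,y)=1-\varphi_1(\ell_1)\varphi_2(\ell_2)$.
Here $\varphi_1$ falls smoothly from 1 to 0 on $[\Lambda^2,\Lambda^3]$,
$\varphi_2$ rises from 0 to 1 on $[\Lambda^3,\Lambda^4]$, and
$\ell|d\varphi_i/d\ell|\leq2/\ln\Lambda$.
We take
\begin{equation}
W=f(x)-f(y)+[\zeta(y,x)B(x)-\zeta(x,y)B(y)]\eta
\end{equation}
and show that $V-H\geq xy\eta$.
This implies strictness, since $\rho/\eta$ is bounded for each fixed $k$.
We may assume $y\leq x$.
Then $\zeta(y,x)=1$, and $y\ell_2^n\leq Cx\ell_1^n$ for each fixed $n$.

\emph{Case 1: $\ell_1\geq\Lambda^3$.}
Here $\zeta=1$.
With $u=\eta-\bar\eta_1-\bar\eta_2$, Eq.~(\ref{add}) becomes
\begin{align}
V-H={}&\tfrac12u^2+Gxy-\bar\eta_1\bar\eta_2+\gamma^2B_1B_2\nonumber\\
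&-x\dot B_1^2(u+\bar\eta_2)^2-y\dot B_2^2(u+\bar\eta_1)^2
-\gamma^2\eta B_1B_2 .
\end{align}
By Eq.~(\ref{logs}) and $c^2x\to0$, the second line minus $xy\eta$ is at
least $-u^2/2-Cc^4x^2y$.
We use Eq.~(\ref{Btail}) and $G_c=2j_0c-j_0^2$ in the first line, and obtain
\begin{equation}
V-H-xy\eta\geq xy\bigl[j_0(c-t_1)+j_0(c-t_2)-Cc^4x^{3/4}\bigr].
\end{equation}
This is positive, because $c-t_1\geq cx^\alpha/2$, $c-t_2\geq0$,
$\alpha\to0$, and $x\leq e^{1-\Lambda^3}$.

In the other two cases, set $b=\zeta(x,y)B(y)$ and $u=\eta-\bar\eta_1$.
Equation~(\ref{square}) gives
\begin{align}
V-H={}&\tfrac12M_1u^2+Gxy+y(\kappa+\tfrac12y-K\eta)
-y(\dot f_2+b_y\eta)^2\nonumber\\
&+2xF_x(x,\eta)b_x\eta-xb_x^2\eta^2+(1-\eta)b(2B_1-b)/\lambda .\label{cut}
\end{align}
Let $T=\Lambda^4$ if $\ell_1\leq\Lambda^2$ and $T=c$ otherwise.
By construction,
\begin{equation}\label{T}
b/y+|b_y|+x|b_x|/y\leq C\min(\ell_2,T),\qquad x^{1/2}T^2\leq C\Lambda^8 .
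\end{equation}

\emph{Case 2: $\ell_1\leq\Lambda^3$ and $x\leq x_0$,} where $x_0$ is a small
constant.
We regard $V-H-xy\eta$ as a quadratic polynomial in $u$.
Its leading coefficient is $1/2+O(x\ell_1^2)\geq1/4$, and its linear
coefficient is $O(y\ell_2^2)$.
Minimization over $u$ therefore lowers its value at $u=0$ by at most
$Cxy\ell_1^4=o(c)xy$.
By Eqs.~(\ref{logs}) and (\ref{T}), its value at $u=0$, divided by $xy$, is
\begin{equation}
G-2at_1\zeta\dot B_2+\frac{\gamma^2\zeta B_1B_2}{xy}
+2at_1\frac{B_2}{y}(x\zeta_x-y\zeta_y)+O(\Lambda^8).
\end{equation}
The term containing derivatives of $\zeta$ is $O(c/\ln\Lambda)$, since
$|x\zeta_x|+|y\zeta_y|\leq C/(\ell_1\ln\Lambda)$.
Using Eq.~(\ref{Btail}), the whole expression becomes
\begin{equation}
G+\zeta[(t_1-j_0)(t_2-j_0)-t_1(t_2-K)]+o(c)=G-\zeta j_0t_2+o(c).
\end{equation}
This is at least $(K-j_0)c-o(c)$, which is positive because $j_0/K\to1/2$.

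\emph{Case 3: $x\geq x_0$.}
For large $c$ we have $b_x=0$ and $T=\Lambda^4$.
Equations~(\ref{M}) and (\ref{cut}) then give
$V-H-xy\eta\geq(G-1)xy-C\Lambda^8y\geq0$.

This completes the proof of (ii).

\subsection{Order of the transition}

Let $W$ be a strict calibration at $G_c$, and lower $G$ to
$G_c-\varepsilon$.
We compensate for the loss $\varepsilon xy$ in $V$ by adding
$\phi=xy\,h(r)$ to $W$, where $r=\ln(x/y)$.
Choose $h$ smooth and odd, with $-\varepsilon/(4a)\leq h_r\leq0$ and
\begin{equation}
h_r=-\frac{\varepsilon}{4a}\quad(|r|\leq r_0/\varepsilon),\qquad
h_r=0\quad(|r|\geq r_0/\varepsilon+1).
\end{equation}
The change in $H$ is
\begin{equation}
2xy[W_x(h+h_r)+W_y(h-h_r)]+xy[y(h+h_r)^2+x(h-h_r)^2].
\end{equation}
Since $|h|+|h_r|\leq(r_0+2\varepsilon)/(4a)$, this is at most
$4axyh_r+\gamma_0xy\rho/2$ for a fixed small $r_0$ and all small
$\varepsilon$.
Equation~(\ref{strict}) then gives
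\begin{equation}
V-H[W+\phi]\geq xy\bigl[\tfrac12\gamma_0s-(\varepsilon+4ah_r)\bigr].
\end{equation}

The right-hand side is at least $-\varepsilon xy$.
It can be negative only if $s\leq2\varepsilon/\gamma_0$ and
$|r|>r_0/\varepsilon$.
There $xy\leq s^2e^{-r_0/\varepsilon}$ and $V\geq\kappa s/2$.
Hence $H[W+\phi]\leq(1+e^{-r_0/\varepsilon})V$ everywhere.
Applying Eq.~(\ref{bog}) to a multiple of $W+\phi$, we find
\begin{equation}
\sigma\geq2\sigma_{13}\,(1+e^{-r_0/\varepsilon})^{-1/2}.
\end{equation}
Together with Eq.~(\ref{upper}), this proves (iii).

The difference $2\sigma_{13}-\sigma$ is thus positive below the threshold but
vanishes faster than any power of $G_c-G$.
Transitions of this infinite-order type were found earlier in
density-functional models of classical fluids~\cite{KIW}.

We can now assess the criterion $\Delta\sigma<0$ in the regimes of (ii).
Applying Eq.~(\ref{bog}) to the two-component 1-2 interface gives
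$\sigma_{12}>2\sigma_{13}$ at $G=G_c$.
Since $\sigma_{12}$ increases continuously from zero at $G=1$,
$\Delta\sigma$ vanishes at some $G_\Delta<G_c$.
For $G_\Delta<G<G_c$, we have $\Delta\sigma<0$ without complete wetting.
At $G_\Delta$ we have $\sigma<2\sigma_{13}=\sigma_{12}$.
By continuity, component 3 also lowers the tension slightly below
$G_\Delta$, where $\Delta\sigma>0$.
The criterion is therefore neither sufficient for wetting nor necessary for
surfactant behavior.

For $\lambda=1$ and weak segregation, the distinction is very small.
At $g_{13}=1.01$, Eq.~(\ref{Gc}) gives $G_c\simeq1.0409$, consistent with the
value $1.04$ in Ref.~\cite{JS}.
The term in Eq.~(\ref{117}) that favors a thick layer is only of relative
order $\kappa^2$.
This may explain why the transition appears to be of first order in the
weak-segregation computations of Ref.~\cite{ITB}.

\section{Conclusions}
\label{s:conc}

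We have studied complete wetting in a symmetric three-component BEC without
approximating the GP functional.
Wetting at finite $g_{12}$ is possible if and only if $k<1$.
For the equal-mass system of Ref.~\cite{JS}, this condition is $g_{13}<3/2$,
and wetting requires
\begin{equation}
g_{12}\geq\frac{g_{13}^2}{3-2g_{13}} .
\end{equation}
The boundary found for $g_{12}=\infty$ in Ref.~\cite{BTI} is $k=4$, so it is
not the limit of the boundaries at finite $g_{12}$.
We showed that Eq.~(\ref{Gc}) is the exact threshold near both ends of the
interval $0<k<1$ and for $\xi_3=0$, and that the transition is then of
infinite order.

We have not evaluated $k_\pm$, and for $k_-\leq k\leq k_+$ we have proved
only $G_c\leq G_w<\infty$.
Equation~(\ref{Gc}) does pass through the exact wetting point of
Ref.~\cite{BTI}, namely $\xi_3/\xi_1=1/2$, $g_{13}=3/2$, and $g_{12}=3$.
The transition at that point is of first order, so Eq.~(\ref{ess}) cannot
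hold for all parameters.
Whether $G_w=G_c$ for every $k<1$ remains open.

\appendix

\section{Estimates for the two-component interface}
\label{a:tail}

Here $\eta$ denotes $\bar\eta$, and we write $n=1-\eta$ and
$\nu=x-\eta\leq0$.

\emph{Decay of $x$.}
Equation~(\ref{GP}) gives $p'\geq p^2-a^2$.
If $p>a$ at some point, $p$ would diverge at finite $z$, so $p\leq a$.
Then $(a-p)'\geq a(a-p)-K\eta$.
Since $a-p$ is bounded and $\eta$ decreases, $a-p\leq K\eta/a$.
As $\eta$ decays exponentially, $xe^{2az}$ converges to a positive limit.

\emph{The case $k\geq1$.}
The bounded function $u=1-\psi_3$ obeys
$-\lambda u''+2u=Kx\psi_3+3u^2-u^3\geq Kx\psi_3$.
Using the Green function and $2a\geq\gamma$, we find for $z>0$
\begin{equation}
\eta(z)\geq u(z)\geq\frac{K}{2\lambda\gamma}\int_0^z
e^{-\gamma(z-\tilde z)}x(\tilde z)\psi_3(\tilde z)\,d\tilde z
\geq\frac{z\,x(z)}{C}.
\end{equation}
Thus $t\to\infty$.
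In the rest of this appendix, $k<1$.

\emph{Proof of Eq.~(\ref{M}).}
Define $A_1=\nu-\sqrt2\psi_1'$ and $A_3=a\psi_1\psi_3-\sqrt\lambda\psi_3'$.
These are the residuals of the first-order equations known for the solvable
case $k=4$~\cite{BSR}.
The GP equations give
\begin{align}
A_1'&=-\sqrt2\psi_1A_1-\frac{2\psi_3}{\sqrt\lambda}A_3
+\sqrt2a(\gamma-a)\psi_1n,\nonumber\\
A_3'&=-\frac{a\psi_3}{\sqrt2}A_1-\frac{a\psi_1}{\sqrt\lambda}A_3
+\frac{\gamma-a}{\sqrt2}\psi_3|\nu| ,
\end{align}
and the first integral becomes
$A_1(A_1+2|\nu|)=2A_3(2a\psi_1\psi_3-A_3)$.

If $A_3\leq0$ at some point, the first integral forces $A_1\leq0$ there.
As a function of $-z$, the pair $(-A_1,-A_3)$ solves a linear system with
nonnegative coefficients and sources, the first source being positive.
Hence $-A_1$ becomes positive and keeps increasing as $z\to-\infty$.
This contradicts $A_1(-\infty)=0$.
Thus $A_3>0$, that is, $q\equiv\kappa x-B^2/\lambda>0$.

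Equation~(\ref{GP}) now reads $B'=\nu+q$ and $2xp^2=\nu^2+2nq>0$.
Therefore
\begin{equation}
M=1-\frac{(\nu+q)^2}{2xp^2}=\frac{qZ}{2xp^2},\qquad Z=2(1-x)-q .
\end{equation}
Differentiation gives $(nZ)'=2n[(2+\kappa)px+B(n+1-x)/\lambda]>0$.
Since $nZ\to0$ at $z=-\infty$, we have $Z>0$, which proves Eq.~(\ref{M}).

\emph{Proof of Eqs.~(\ref{Btail})--(\ref{tone}).}
Fix $\lambda$ and $k_*>0$.
Unless stated otherwise, the constants below are uniform for $k_*\leq k<1$.
Choose the origin so that $x(0)=1/2$, and choose $\eta_0>0$ with
$K\eta_0\leq a^2/2$ and $\gamma\eta_0\leq a/8$ throughout this range.
The integral $\int Vdz=\sigma_{13}/2$ is bounded, while $V\geq1/C$ when
$x\leq1/2$ and $\eta\geq\eta_0$.
There is thus a uniform $z_1>0$ beyond which $\eta\leq\eta_0$ and
$p\geq a/2$.
Also, $x_1\equiv x(z_1)\geq1/C$ because $p\leq a$.

The combination $j=\eta-\gamma B$ obeys
$j'=\gamma(j-Kx)+\gamma^2\eta B+\gamma B^2/\lambda$, so
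\begin{equation}\label{j}
j(z)=\int_z^\infty d\tilde z\,e^{-\gamma(\tilde z-z)}
\bigl(\gamma Kx-\gamma^2\eta B-\gamma B^2/\lambda\bigr)\leq Kx(z).
\end{equation}
For $z\geq z_1$, using $2a<\gamma$, we obtain
\begin{equation}\label{tprime}
t'=2pt-\gamma n(t-j/x)\leq\gamma\eta_0t+\gamma K .
\end{equation}
Since $x\leq x_1e^{-a(z-z_1)}$, this gives $t\leq Cx^{-1/8}$.
Hence $\eta$ and $a-p$ are $O(x^{7/8})$.
So is $B$, because $B'\geq-\eta$ and $B(\infty)=0$.

It follows that
$x(\tilde z)=x(z)e^{-2a(\tilde z-z)}[1+O(x(z)^{7/8})]$ for $\tilde z\geq z$.
Equation~(\ref{j}) then gives $j=j_0x+O(x^{7/4})$.
Together with $2p\dot B=t-K+B^2/(\lambda x)$, this proves Eq.~(\ref{Btail})
for $x\leq x_1$.

Finally, $j_0=\alpha c\sqrt k$, so Eq.~(\ref{tprime}) yields
$x\dot t=\alpha(t-c)+O(x^{3/4})$, or
\begin{equation}
\frac{d}{dx}\bigl[x^{-\alpha}(c-t)\bigr]=O(x^{-1/4-\alpha}).
\end{equation}
Integration from $x_1$ gives Eq.~(\ref{tfix}) for fixed $k$.
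It gives Eq.~(\ref{tone}) as $k\to1$, since $\alpha c$ and $t(x_1)$ are
bounded.
For $x\geq x_1$ all these estimates are immediate, because $t$, $B$, and
$\dot B$ are uniformly bounded there.

\section{Two-component interface at weak segregation}
\label{a:slow}

We use Fenichel's theorem~\cite{Fenichel}, which was applied to this
interface in Ref.~\cite{Sourdis}.
It states that a compact, normally hyperbolic manifold of equilibria of a
smooth system persists under small perturbations as a locally invariant
manifold.
This manifold contains all nearby equilibria and is $C^r$ jointly with the
parameter, for any prescribed finite $r$.
We choose variables that give smoothness up to $x=0$ and $x=1$.

Put $n=1-\eta$, $p=a\tilde p$, $B=-a\lambda\tilde q$, and
$x-\eta=a\tilde\nu$.
Define $X=x/(x+n)$, $Q=\tilde p-\lambda\tilde q$, and
$J=x\tilde p+n\tilde q$.
Equation~(\ref{GP}) becomes
\begin{align}
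-X'&=2aX(1-X)(\tilde p-\tilde q),&
-Q'&=a(n-x-\tilde p^2+\lambda\tilde q^2),\nonumber\\
-\tilde\nu'&=2J,&
-J'&=(x+n/\lambda)\tilde\nu+a[x\tilde p^2+n\tilde q^2+(1+1/\lambda)xn].
\end{align}
At $a=0$, the plane $\tilde\nu=J=0$ consists of equilibria, with normal
eigenvalues $\pm[2m(X)/\lambda]^{1/2}$.
On it, $\tilde p=(1-X)Q/m(X)$ and $\tilde q=-XQ/m(X)$.
For small $a$, it persists as a graph over a rectangle in the half-plane
$Q>0$ whose interior contains the curve $Q=\sqrt{m(X)}$, $0\leq X\leq1$.

The lines $X=0$ and $X=1$ on this graph are invariant.
On them, $-Q'/a$ equals $1-Q^2+O(a)$ and $Q^2/\lambda-1+O(a)$, respectively.
Each carries a single equilibrium, at $Q=1$ or $Q=\sqrt\lambda$, with
$\tilde\nu=J=0$.
The conserved quantity
$I=x\tilde p^2+\lambda n\tilde q^2-\tilde\nu^2/2-xn$ vanishes at these
equilibria, and hence on both lines.
Therefore
\begin{equation}
\frac{I}{X(1-X)}=\frac{Q^2}{m(X)}-1+O(a)
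\end{equation}
is a $C^{r-1}$ function.
By the implicit function theorem, its zero set is a graph $Q(X,a)$ over
$0\leq X\leq1$.
On this graph $X'<0$ for $0<X<1$, so it is an orbit connecting phases 1
and 3.

Along this orbit we can use $x$ as the coordinate.
Equation~(\ref{F}) takes the form stated in Sec.~\ref{s:weak}, with
$\beta_e=\lambda\tilde q$,
$\dot w_e=\tilde p-\beta_e-a\tilde\nu\dot\beta_e$, and $w_e(0)=0$.
Both functions are $C^{r-2}$ in $(x,a)$.
At $a=0$ they satisfy $\dot w_e=\sqrt{m(x)}$ and
$\beta_e=-\lambda x/\sqrt{m(x)}$.
This proves the estimates used for $\lambda\neq1$.

\section{Calculation for equal healing lengths}
\label{a:poly}

Let $\lambda=1$, $d=x-y$, and $v=s-d^2$, so that $4xy=(v+d^2)^2-d^2$.
We take $w=d+\kappa w_1+\kappa^2w_2$ and $\beta=-d+\kappa\beta_1$, with
\begin{gather}
w_1=-\tfrac98dv-\tfrac38d^3,\qquad
\beta_1=\tfrac{21}{4}dv-3d+3d^3,\nonumber\\
w_2=\tfrac{837}{64}dv^2+\tfrac{387}{64}d^3v-\tfrac{27}{4}dv
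+\tfrac{69}{64}d^3-\tfrac{63}{80}d^5 .
\end{gather}
The first-order operator $\mathcal Lu=\langle d,u\rangle-d\,Du$ satisfies
$\mathcal Ld=v$ and $\mathcal Lv=d(1-d^2-3v)$.
Direct differentiation gives
\begin{align}
\beta+Dw&=-3\kappa d(1-s)+O(\kappa^2),\qquad
N=1-2\kappa s+O(\kappa^2),\nonumber\\
\Gamma&=3v+\kappa\Gamma_1+O(\kappa^2),\nonumber\\
\Gamma_1&=-\tfrac{51}{4}v^2+6v+\tfrac{69}{2}vd^2-\tfrac{99}{4}d^2(1-d^2),
\nonumber\\
\mathcal Lw_1&=-\tfrac98\bigl[v^2-2vd^2+d^2(1-d^2)\bigr],\nonumber\\
E_1&\equiv\langle w_1,w_1\rangle-(Dw_1)^2
=\tfrac{81}{64}\bigl[v^3-5v^2d^2-vd^4+3vd^2-d^4(1-d^2)\bigr].
\end{align}

We insert these expressions and
$(G_c-1)/\kappa=4+9\kappa+18\kappa^2+O(\kappa^3)$ into Eq.~(\ref{S}).
The coefficient of $\kappa^0$ is $s(1-s)+4xy-v=0$.
The coefficient of $\kappa$ is $9xy-2\mathcal Lw_1-9v^2/2=0$.
The coefficient of $\kappa^2$ is $E_2-2\mathcal Lw_2$, where
$E_2=18xy-E_1-9d^2(1-s)^2-3v\Gamma_1-9v^2s$.
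Expansion gives
\begin{align}
64E_2={}&1791v^3-7371v^2d^2-864v^2+6237vd^2-5823vd^4\nonumber\\
&+d^2(1-d^2)(657d^2-864),\nonumber\\
128\mathcal Lw_2={}&1674v^3-7722v^2d^2-864v^2+6354vd^2-6174vd^4\nonumber\\
&+d^2(1-d^2)(774d^2-864).
\end{align}
Their difference is
$117[v^3+3v^2d^2+3vd^4-vd^2-d^4(1-d^2)]=468\,xys$.
This proves Eq.~(\ref{117}).

We finally compare these polynomials with the exact functions on $y=0$.
By Eq.~(\ref{square}), the pair $(w_e,\beta_e)$ satisfies $S=0$, and
$\nu_*=x-\bar\eta$.
The equations for $x'$ and $\eta'$ in Eq.~(\ref{GP}) give the additional
relation
\begin{equation}\label{kin}
\beta+x\dot w=-\nu_*(\beta+x\dot\beta)
+x\dot\nu_*(\dot w+\beta+\dot\beta\nu_*).
\end{equation}
Since $\nu_*$ carries a factor $\kappa$, these two equations determine the
Taylor coefficients in $a$ successively, starting from $\dot w=1$ and
$\beta=-x$.
The equation $S=0$ at order $a^n$ fixes $\dot w$ at that order, and uses
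$\beta$ only through order $a^{n-2}$.
Equation~(\ref{kin}) then fixes $\beta$ at order $a^n$.

On $y=0$, our polynomials satisfy $S=O(\kappa^3)$ by Eq.~(\ref{117}).
For them, both sides of Eq.~(\ref{kin}) equal $-3\kappa x(1-x)+O(\kappa^2)$.
Their Taylor coefficients therefore agree with those of $w_e$ through order
$a^5$ and with those of $\beta_e$ through order $a^3$.
Taking $r$ large in Appendix~\ref{a:slow}, we obtain
$\delta w=O(\kappa^3)$ and $\delta\beta=O(\kappa^2)$ in the $C^4$ norm, as
used in Sec.~\ref{s:weak}.

\end{document}
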